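\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cC}{\mathcal C}
\newcommand{\BB}{\mathbb B}
\newcommand{\ddc}{dd^c}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1:}}

\title[Superlinear complex Monge--Amp\`ere equations]{Superlinear complex Monge--Amp\`ere equations: the sharp critical threshold and the Ambrosetti--Rabinowitz condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dirichlet problem for the complex Monge--Amp\`ere equation with a superlinear right-hand side on a strongly pseudoconvex K\"ahler manifold. At the critical Moser--Trudinger growth we prove existence above an explicit threshold, and show that the threshold is optimal on the ball in every dimension. This corrects and sharpens a theorem of Chu--Liu--McCleerey--Zhang. We also remove their Ambrosetti--Rabinowitz condition in two settings: on any such manifold below the exponent $2+1/n$, and on star-shaped domains up to and including the critical growth.
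\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(\Omega,\omega)$ be a strongly pseudoconvex K\"ahler manifold of dimension $n$. By this we mean a connected, relatively compact domain in a K\"ahler manifold with a smooth, strictly plurisubharmonic (psh) defining function $\rho$. We look for non-zero solutions of
\begin{equation}\label{main}
\begin{cases}
(\ddc u)^n=\psi^n(z,u)\,\omega^n&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega .
\end{cases}
\end{equation}
Here $\ddc=\frac{\sqrt{-1}}{\pi}\partial\bar\partial$; other conventions amount to rescaling $\omega$. Solutions are taken in the sense of Bedford--Taylor, in the cone
\[
\cC=\{u\in C(\bar\Omega)\ \text{psh in }\Omega:\ A\rho\le u\le0\text{ for some }A>0\}.
\]
By the comparison principle, $\cC$ contains every psh solution which is continuous on $\bar\Omega$. The functional associated with \eqref{main} is
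\[
J(u)=E(u)-\int_\Omega\Psi(z,u)\,\omega^n,\quad
E(u)=\frac1{n+1}\int_\Omega(-u)(\ddc u)^n,\quad
\Psi(z,x)=\int_x^0\psi^n(z,s)\,ds .
\]

Let $\lambda_1$ be the first eigenvalue of the complex Monge--Amp\`ere operator \cite{BZ,CLM}. We always assume that $\psi$ is locally Lipschitz on $\bar\Omega\times(-\infty,0]$, positive for $x<0$, and satisfies
\begin{gather}
\limsup_{x\to0^-}\frac{\psi(z,x)}{|x|}<\lambda_1<\liminf_{x\to-\infty}\frac{\psi(z,x)}{|x|},\label{cross}\\
\limsup_{x\to-\infty}\frac{\log\psi^n(z,x)}{|x|^{1+1/n}}\le\sigma\label{growth}
\end{gather}
for some $\sigma\ge0$. All limits in $x$ are uniform in $z$. The growth is \textbf{subcritical} if one can take $\sigma=0$, and \textbf{critical} otherwise.

Chu--Liu--McCleerey--Zhang \cite{CLMZ} were the first to treat this problem by a mountain pass argument, adapting the work of Chou--Wang \cite{CW} on real Hessian equations. Their superlinear theorem \cite[Theorem 1.2]{CLMZ} asserts that a non-zero solution exists when $\psi\in C^{1,1}$, $\psi^n\le Ce^{\sigma|x|^{1+1/n}}$ with $\sigma<2n$, the first inequality in \eqref{cross} holds, and $\psi$ satisfies the Ambrosetti--Rabinowitz condition \cite{AR}
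\begin{equation}\label{AR}
\Psi(z,x)\le\frac{1-\theta}{n+1}|x|\,\psi^n(z,x)\quad\text{for }x\le-M,
\end{equation}
with $0<\theta<1$ and $M>0$. We address two questions: whether \eqref{AR} is needed, and what the exact condition is at critical growth.

One of our replacements for \eqref{AR} is the following.
\begin{itemize}
\item[(S)] There is a holomorphic vector field near $\bar\Omega$ whose real part points strictly outward along $\partial\Omega$, and the functions $\log\psi(\cdot,x)$, $x\le-M$, are uniformly Lipschitz on $\bar\Omega$.
\end{itemize}
For example, (S) holds if $\Omega\subset\mathbb C^n$ is strictly star-shaped and $\psi$ is a product of a function of $z$ and a function of $x$. It places no restriction on the dependence of $\psi$ on $x$.

\begin{theorem}[Subcritical growth]\label{sub}
Assume \eqref{cross}, and \eqref{growth} with $\sigma=0$. Then \eqref{main} has a non-zero solution in each of the following cases:
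\begin{enumerate}
\item[(a)] $\psi(z,x)=o(|x|^{2+1/n})$ as $x\to-\infty$;
\item[(b)] \textup{(S)} holds;
\item[(c)] \eqref{AR} holds.
\end{enumerate}
\end{theorem}

Case (c) is the subcritical part of \cite[Theorem 1.2]{CLMZ}. Case (a) allows, on any manifold, right-hand sides such as $|x|\log(1+|x|)$, or $\lambda x^2/(1+|x|)$ with $\lambda>\lambda_1$, both of which violate \eqref{AR}. For $n=1$ the exponent $2+1/n$ is that of Brezis--Turner \cite{BT}. Cases (a) and (c) together cover every subcritical $\psi$ satisfying \eqref{cross} for which $x\,\partial_x\log\psi$ has a limit in $[1,\infty]$ independent of $z$. Case (b) also allows arbitrary oscillation in $x$.

For critical growth, let $\BB\subset\mathbb C^n$ be the unit ball and $dV$ the Lebesgue measure normalized by $\int_\BB dV=1$. Set
\[
\kappa_n=1+\frac12+\dots+\frac1n,\qquad \beta^*=\Big(\frac{2n}{\sigma}\Big)^n e^{-1-\kappa_n}.
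\]

\begin{theorem}[Critical growth]\label{crit}
Assume \eqref{cross}, and \eqref{growth} with some $\sigma>0$. Suppose that either $\Psi=o(|x|\psi^n)$ as $x\to-\infty$, or \textup{(S)} holds. Suppose also that there are a holomorphic embedding $\iota:\BB\to\Omega$ and $\beta>\beta^*$ such that, on a neighborhood of the center of $\BB$,
\begin{equation}\label{lower}
\iota^*\big(\psi^n(\cdot,x)\,\omega^n\big)\ge\beta\,|x|^{-1}e^{\sigma|x|^{1+1/n}}\,dV\quad\text{for }x\le-M .
\end{equation}
Then \eqref{main} has a non-zero solution.
\end{theorem}

\begin{theorem}[Sharpness]\label{sharp}
Let $\Omega=\BB$, $\omega^n=dV$, $n\ge1$, $\sigma>0$ and $0<\beta<\beta^*$. There is a smooth decreasing function $\psi=\psi(x)$, positive for $x<0$, with
\[
\psi=O(x^4)\ \text{ as }x\to0^-,\qquad \psi^n=\beta|x|^{-1}e^{\sigma|x|^{1+1/n}}\ \text{ for large }|x|,
\]
such that the only solution of \eqref{main} is $u=0$.
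\end{theorem}

If $\psi$ is locally $C^{1,1}$ on $\bar\Omega\times(-\infty,0]$, the solutions in Theorems \ref{sub} and \ref{crit} lie in $C^{1,1}(\bar\Omega)$. They are smooth in $\Omega$ if $\psi$ is smooth; see Proposition \ref{reg}.

We comment on the hypotheses. Condition \eqref{lower} holds whenever $|x|\psi^ne^{-\sigma|x|^{1+1/n}}\to\infty$ on some open set. The condition $\Psi=o(|x|\psi^n)$ is automatic if $\psi$ is decreasing in $x$ and the quotient in \eqref{growth} tends to $\sigma$. On the ball, with $\psi=\psi(x)$, only the asymptotic conditions \eqref{cross}, \eqref{growth} and \eqref{lower} remain, and the constant in the last one is optimal.

For $\sigma<2n$, the function in Theorem \ref{sharp} satisfies all the hypotheses of \cite[Theorem 1.2]{CLMZ}. That theorem therefore fails at critical growth in every dimension. The last step of its proof applies the Moser--Trudinger inequality knowing only that $\sigma<2n$, whereas one needs $\sigma((n+1)E(u))^{1/n}<2n$. The size of $\sigma$ alone cannot matter, since it changes when $u$ is multiplied by a constant.

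For $n=1$, existence under a condition of the form \eqref{lower} is due to Adimurthi \cite{Ad} and de Figueiredo--Miyagaki--Ruf \cite{FMR}, and non-existence on the disc to \cite{ASY,FR}. Our proof of Theorem \ref{crit} follows their scheme, with test functions of Carleson--Chang type as in \cite{FOR}. Theorem \ref{sharp} must also exclude non-radial solutions. For this we combine Li's Pohozaev identity \cite{Li} with the sharp logarithmic Moser--Trudinger inequality of Deng--Wang--Wang--Zhou \cite{DWWZ} and Chen--Ma \cite{CM}.

The use of a Pohozaev identity in place of \eqref{AR} goes back to de Figueiredo--Lions--Nussbaum \cite{FLN}, who control the boundary term by moving planes. Reflections do not preserve plurisubharmonicity when $n\ge2$. We instead absorb the boundary term using an inequality for the level sets of psh functions, Lemma \ref{level}.

We do not know whether the vector field in (S) can be dispensed with. We also leave open the case $\beta=\beta^*$ and the best constant on manifolds other than the ball.

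Section 2 fixes notation and recalls known estimates. Section 3 produces mountain pass solutions of truncated problems. Theorem \ref{sub} is proved in Section 4, and Theorems \ref{crit} and \ref{sharp} in Section 5. Appendix A treats regularity.

\section{Preliminaries}

We write $\alpha=1+1/n$, $f(z,t)=\psi^n(z,-t)$ and $F(z,t)=\int_0^tf(z,s)\,ds$ for $t\ge0$. Integrals over $\Omega$ and the norms $\|\cdot\|_q$ are taken against $\omega^n$ unless another measure is shown. The mass of $u$ is $m(u)=\int_\Omega(\ddc u)^n$. For basic pluripotential theory see \cite{Ceg,GZ}, and \cite[Section 2 and Appendix]{CLM} for the manifold setting.

For $0\le g\in L^q$, $q>1$, let $Sg$ be the unique continuous psh function with $(\ddc Sg)^n=g\,\omega^n$ and zero boundary values. The estimates of Ko\l odziej \cite{Kol} and B\l ocki \cite{Bl}, and the comparison principle, give
\begin{gather}
\|Sg\|_\infty\le C_q\|g\|_q^{1/n},\qquad \|Sg\|_1\le C\|g\|_1^{1/n},\label{kol}\\
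|Sg_1-Sg_2|\le-S\big(|g_1^{1/n}-g_2^{1/n}|^n\big)\le-S(|g_1-g_2|).\label{stab}
\end{gather}
If $g$ is bounded then $Sg\in\cC$. If $g$ is smooth and positive on $\bar\Omega$ then $Sg\in C^\infty(\bar\Omega)$ \cite{CKNS,GL}. For continuous $g$, choose smooth $g_j>0$ converging uniformly to $g$. We call the functions $Sg_j$ \emph{smooth approximants} of $Sg$. They converge to $Sg$ uniformly and weakly in $W^{1,2}$, and their masses and energies converge.

For $u,v\in\cC$ one has
\begin{gather}
\int|u|(\ddc v)^n\le(n+1)E(u)^{\frac1{n+1}}E(v)^{\frac n{n+1}},\label{holder}\\
\int(u-v)(\ddc u)^n\le E(v)-E(u)\le\int(u-v)(\ddc v)^n.\label{convex}
\end{gather}
The quantity
\[
I(u,v)=\int(u-v)\big((\ddc v)^n-(\ddc u)^n\big)=\sum_{k=0}^{n-1}\int d(u-v)\wedge d^c(u-v)\wedge(\ddc u)^k\wedge(\ddc v)^{n-1-k}
\]
is non-negative, and vanishes only if $u=v$. On each set $\{u\in\cC:u\ge A\rho\}$ the mass is bounded, and $E$, $I$, $J$ are continuous for uniform convergence.

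By \cite[Theorems 1.1 and 1.2]{CLM}, there is a non-zero $u_1\in\cC$ with $(\ddc u_1)^n=(\lambda_1|u_1|)^n\omega^n$, and
\begin{equation}\label{ray}
\lambda_1^n\int|u|^{n+1}\le(n+1)E(u)\qquad(u\in\cC).
\end{equation}
The Green function of $\Delta_\omega$ satisfies $G(z,z')\ge c\rho(z)\rho(z')$ and $\|G(\cdot,z')\|_1\le C|\rho(z')|$. Hence
\begin{equation}\label{hopf}
u\le c\,\|u\|_1\,\rho\qquad(u\in\cC).
\end{equation}

The next inequality is known; compare \cite{BB} and \cite[Proposition 2.5]{CLMZ}. We include a proof because the value of the constant matters here.

\begin{proposition}\label{MT}
For $\gamma<2n$ and $0\ne u\in\cC$,
\[
\int\exp\Big(\frac{\gamma|u|^{\alpha}}{((n+1)E(u))^{1/n}}\Big)\le C_\gamma .
\]
\end{proposition}

\begin{proof}
Comparison with the relative extremal function gives $t^{n+1}\Capa(\{u<-t\},\Omega)\le(n+1)E(u)$. So it suffices to prove, for each $\gamma<2n$, that
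\[
\operatorname{Vol}(K)\le C_\gamma\exp\big(-\gamma\Capa(K,\Omega)^{-1/n}\big).
\]
For $\Omega=\BB$ this follows from \cite[Proposition 6.1]{ACKPZ}.

In general, let $\Omega'=\{\rho<\epsilon_0\}$ with $\epsilon_0$ small, and take a coordinate ball $\BB\Subset\Omega'$ centered at a point of $\bar\Omega$. For a cutoff $\chi$ and large $A$, the function $G=\chi\log|z|+A(\rho-\epsilon_0)$ is negative and psh on $\Omega'$, and $|G-\log|z||\le A'$ on $\BB$. Let $r$ be small and $\epsilon=2/\log(1/r)$. If $w$ is psh on $\BB$ and $-1\le w\le0$, then $\max(w-2A'\epsilon,\epsilon G)$ equals $\epsilon G$ near $\partial\BB$ and equals $w-2A'\epsilon$ on $\{|z|<r\}$. It thus extends to a psh function on $\Omega'$ with values in $[-1-2A'\epsilon,0]$. For $K\subset\Omega\cap\{|z|<r\}$ we get
\[
\Capa(K,\BB)\le(1+2A'\epsilon)^n\Capa(K,\Omega')\le(1+2A'\epsilon)^n\Capa(K,\Omega).
\]
Finitely many such small balls cover $\bar\Omega$.
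\end{proof}

Let $d\varsigma=d^c\rho\wedge(\ddc\rho)^{n-1}$ on $\partial\Omega$. For $u\in\cC\cap C^\infty(\bar\Omega)$, write $du=a\,d\rho$ on $\partial\Omega$ and set $\Sigma(u)=\int_{\partial\Omega}a^{n+1}d\varsigma$. The following is the Pohozaev identity of \cite{Li}.

\begin{lemma}\label{poh}
Let $X$ be the real part of a holomorphic vector field near $\bar\Omega$. For $u\in\cC\cap C^\infty(\bar\Omega)$,
\[
m(u)=\int_{\partial\Omega}a^n\,d\varsigma,\qquad
\int_\Omega(Xu)(\ddc u)^n=\frac n{n+1}\int_{\partial\Omega}a^{n+1}(X\rho)\,d\varsigma .
\]
\end{lemma}

\begin{proof}
On $\partial\Omega$ we have $d^cu\wedge(\ddc u)^{n-1}=a^nd\varsigma$, which gives the first identity. The Lie derivative along $X$ commutes with $\ddc$, and $u=0$ on $\partial\Omega$. Therefore
\[
0=\int\mathcal L_X\big(u(\ddc u)^n\big)=\int(Xu)(\ddc u)^n+n\int u\,\ddc(Xu)\wedge(\ddc u)^{n-1}.
\]
Integrating the last term by parts twice gives the second identity.
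\end{proof}

If $u$ solves \eqref{main} and $u_j$ are its smooth approximants, then
\begin{equation}\label{poh2}
\int(Xu_j)(\ddc u_j)^n\longrightarrow\int(Xu)f(z,|u|)=\int\big(X_zF+F\operatorname{div}X\big)(z,|u|).
\end{equation}
Here $X_z$ acts on the first variable. When $F$ is only Lipschitz in $z$, bounds on the right side are justified by mollifying in $z$.

Finally we recall the usual scaling at the boundary. At each $\xi\in\partial\Omega$ there are holomorphic coordinates $(z',z_n)$, uniform in $\xi$, in which
\[
\rho=-\operatorname{Re}z_n+|z'|^2+O(|z_n||z|+|z'|^3).
\]
Put $\Phi_{\xi,\delta}(\zeta)=(\sqrt\delta\,\zeta',\delta\zeta_n)$. As $\delta\to0$, the functions $\delta^{-1}\rho\circ\Phi_{\xi,\delta}$ converge to $|\zeta'|^2-\operatorname{Re}\zeta_n$ in $C^2_{loc}$, uniformly in $\xi$. On bounded sets, the pull-backs of $\omega^n$ and $d\varsigma$ are comparable to $\delta^{n+1}$ times volume and $\delta^n$ times surface measure.

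Let $Q\subset Q'$ be the balls of radii $\frac34$ and $1$ centered at $(0,\frac32)$. For small $\delta$ we have $-\rho\asymp\delta$ on $\Phi_{\xi,\delta}(Q')$. The non-isotropic balls of $\partial\Omega$ are doubling \cite{St}, so a maximal separated set gives points $\xi_i$ such that
\begin{itemize}
\item the sets $\Phi_{\xi_i,\delta}(Q)$ cover the layer $\{\delta\le-\rho\le2\delta\}$;
\item for fixed $R$, the sets $\Phi_{\xi_i,\delta}(B_R)$ have overlap bounded independently of $\delta$.
\end{itemize}

\section{The descent flow}

Set $Tu=S(f(z,|u|))$, so that the solutions of \eqref{main} are the fixed points of $T$. Where \cite{CLMZ} uses a parabolic equation, we use the ordinary differential equation $\dot u=Tu-u$. This is a familiar device for quasilinear problems; see \cite{BL}.

\begin{proposition}\label{MP}
Assume \eqref{cross}, \eqref{AR}, and \eqref{growth} with $\sigma=0$. Let $w\in\cC$ satisfy $J(w)<0$, and put $c=\max_{0\le s\le1}J(sw)$. Then \eqref{main} has a solution with $0<J(u)\le c$.
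\end{proposition}

\begin{proof}
\step1 The flow. By \eqref{stab}, $T$ is locally Lipschitz on $C(\bar\Omega)$. The solution of $\dot u=Tu-u$ with $u(0)=sw$ satisfies
\begin{equation}\label{duhamel}
u(t)=e^{-t}sw+\int_0^te^{t'-t}\,Tu(t')\,dt'.
\end{equation}
So it stays in $\cC$, and $u(t)\ge A\rho$ with $A$ locally bounded in $(s,t)$. By \eqref{convex},
\[
\frac d{dt}E(u)=\int(u-Tu)(\ddc u)^n,\qquad \frac d{dt}J(u)=-I,\quad\text{where }I=I(u,Tu).
\]
Write $\mathrm e=E(u)^{1/(n+1)}$ and $\mathrm e_1=E(Tu)^{1/(n+1)}$. From \eqref{holder} we get $I\ge(n+1)(\mathrm e_1-\mathrm e)(\mathrm e_1^n-\mathrm e^n)$ and, where $\mathrm e>0$,
\begin{equation}\label{edot}
\dot{\mathrm e}\le\mathrm e_1-\mathrm e\le I^{1/(n+1)} .
\end{equation}

\step2 Choice of an orbit. For some $\theta'>0$,
\[
F\le\frac{(1-\theta')\lambda_1^n}{n+1}t^{n+1}+Ct^{n+2}e^{t^\alpha}.
\]
By \eqref{ray} and Proposition \ref{MT}, there is $r>0$ such that $J\ge\frac12\theta'E$ on $\{E\le r\}$. Put $c_0=\frac12\theta'r$. Consider the set of $s\in[0,1]$ whose orbit enters $\{J<c_0,\ E<r\}$, and the set of those whose orbit enters $\{J<c_0,\ E>r\}$. Both are open. They are disjoint, because $J$ decreases along orbits and $J\ge c_0$ on $\{E=r\}$. The first contains $0$ and the second contains $1$. Hence some $s$ belongs to neither. Along its orbit, $c_0\le J\le c$ and $\int I\,dt\le c$.

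\step3 Compactness. At times when $I\le1$, \eqref{holder} and \eqref{edot} give
\[
\int|u|f(z,|u|)=\int|u|(\ddc Tu)^n\le(n+1)\,\mathrm e(\mathrm e+1)^n .
\]
Then \eqref{AR} yields $c\ge\mathrm e^{n+1}-(1-\theta)\mathrm e(\mathrm e+1)^n-C$, so $\mathrm e\le C$. At all other times $\dot{\mathrm e}\le I$. Hence $E$ is bounded on the whole orbit.

By Proposition \ref{MT}, $f(z,|u|)$ is bounded in $L^2$. By \eqref{kol} and \eqref{duhamel}, the orbit is uniformly bounded. It therefore exists for all time, and satisfies $u(t)\ge A\rho$ with $A$ fixed.

Uniformly bounded psh functions are precompact in $L^{2n}$. So $\{Tu(t)\}$ is precompact in $C(\bar\Omega)$ by \eqref{stab}, and the same holds for $\{u(t)\}$ by \eqref{duhamel}. Along a sequence of times with $I\to0$, a limit $u$ satisfies $I(u,Tu)=0$ and $c_0\le J(u)\le c$.
\end{proof}

Now assume only \eqref{cross} and \eqref{growth}. For a large integer $k$, define
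\[
f_k(z,t)=f(z,t)\ \ (t\le k),\qquad f_k(z,t)=f(z,k)(t/k)^{p_k}\ \ (t\ge k).
\]
We take $p_k=n+1$ in case (a) of Theorem \ref{sub}, and $p_k=k$ otherwise. Let $F_k$ and $J_k$ be the corresponding primitive and functional. There is $\lambda>\lambda_1$ such that, for each $s>\sigma$ and all large $k$,
\begin{equation}\label{trunc}
\lambda^nt^n-C\le f_k(z,t)\le C_se^{st^\alpha},
\end{equation}
with constants independent of $k$. The upper bound uses $(t/k)^k\le e^{t-k}$.

If $F(z,k)\le\epsilon kf(z,k)$, then $F_k\le\max(\epsilon,\frac1{p_k+1})\,tf_k$ for $t\ge k$. Thus \eqref{AR} (with a smaller $\theta$) and the condition $F=o(tf)$ pass to $f_k$, uniformly for large $k$. So do (S) and the condition in (a).

Each $f_k$ satisfies the hypotheses of Proposition \ref{MP}, with constants depending on $k$. Given $w\in\cC$ with $J(w)<0$, we therefore obtain, for large $k$, functions $u_k\in\cC$ with
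\begin{equation}\label{uk}
(\ddc u_k)^n=f_k(z,|u_k|)\,\omega^n,\qquad 0<J_k(u_k)\le c=\max_{0\le s\le1}J(sw).
\end{equation}
If $\|u_k\|_\infty\le k$ for one $k$, then $u_k$ is a non-zero solution of \eqref{main}.

\section{The subcritical case}

Our aim is to bound $E(u_k)$. Until the proof of Theorem \ref{sub}, $\sigma\ge0$ is arbitrary.

\begin{lemma}\label{L1}
The norms $\|u_k\|_1$ are bounded.
\end{lemma}

\begin{proof}
Let $s$ be the largest number with $u_k\le su_1$. By \eqref{hopf}, $s\ge c\|u_k\|_1$. By \eqref{trunc}, there is a constant $C_1$ with
\[
(\ddc(u_k+C_1\rho))^n\ge\lambda^n|u_k|^n\omega^n\ge\big(\ddc(\lambda su_1/\lambda_1)\big)^n .
\]
Since $|\rho|\le C_2|u_1|$, the comparison principle gives $u_k\le(\lambda s/\lambda_1-C_1C_2)u_1$. By maximality, $(\lambda/\lambda_1-1)s\le C_1C_2$.
\end{proof}

The next inequality replaces the Hardy-type estimate of \cite{BT}.

\begin{lemma}\label{GN}
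For $u\in\cC\cap C^\infty(\bar\Omega)$, we have $\int|u|^{2n+2}\le C\|u\|_1^{n+1}E(u)$.
\end{lemma}

\begin{proof}
Let $\phi=-\log(\epsilon-\rho)$, so that $d\phi\wedge d^c\phi\le\ddc\phi$. Put
\[
A_j=\int|u|^{j+1}(\ddc\phi)^j\wedge(\ddc u)^{n-j}.
\]
Integration by parts and Cauchy--Schwarz give $A_j\le(j+1)(A_{j-1}/j)^{1/2}A_j^{1/2}$. Hence $A_n\le CE(u)$, and letting $\epsilon\to0$ we obtain
\begin{equation}\label{hardy}
\int|u|^{n+1}|\rho|^{-n-1}\le CE(u).
\end{equation}

Let $\Phi=\Phi_{\xi,\delta}$ and $b=\inf_{\Phi(Q)}|u|$. We claim that $\delta b\le C\|u\|_1$. In the unscaled coordinates at $\xi$, consider the maps $\tau\mapsto(\tau y,\tau)$, where $y\in\mathbb C^{n-1}$ and $|y|\le1$. For a fixed small $r_0$ they send the disc $\{|\tau-r_0|<r_0\}$ into $\Omega$, and they send $\{|\tau-\frac32\delta|\le\frac12\delta\}$ into $\Phi(Q)$. Comparing $u$ with the Green function of the larger disc with pole $\frac32\delta$, we get $u(\tau y,\tau)\le-cb\delta$ for $|\tau-r_0|\le r_0/2$. These points fill a set of volume at least $c$, which proves the claim.

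Negative psh functions on $Q'$ whose supremum over $Q$ is $-1$ are bounded in every $L^q(Q)$, $q<\infty$. Therefore
\[
\int_{\Phi(Q)}|u|^{2n+2}\le C(\delta b)^{n+1}b^{n+1}\le C\|u\|_1^{n+1}\int_{\Phi(Q)}|u|^{n+1}|\rho|^{-n-1}.
\]
Sum over the coverings of all dyadic layers near $\partial\Omega$ and use \eqref{hardy}. On the remaining compact set, the integral is at most $C\|u\|_1^{2n+2}\le C\|u\|_1^{n+1}E(u)$.
\end{proof}

The following is the main estimate for case (b). It localizes, and extends to psh functions, the planar isoperimetric argument used for Liouville's equation in \cite{CL}. The function $u$ need not solve any equation, and the constants do not depend on $h$.

\begin{lemma}\label{level}
Let $h\ge0$ be continuous on $[0,\infty)$, and let $H(t)=\int_0^th$. For $u\in\cC\cap C^\infty(\bar\Omega)$ and all small $\delta>0$,
\[
\int H(|u|)\le\Big(C\big(\delta\Sigma(u)\big)^{\frac1{n+1}}+C_\delta\|u\|_1\Big)\int h(|u|)+C_\delta H\big(C_\delta\|u\|_1\big),
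\]
where $C$ is independent of $\delta$.
\end{lemma}

\begin{proof}
\step1 Estimates in a boundary chart. Let $\Phi=\Phi_{\xi,\delta}$, fix a large $R$, and put $D=\Phi^{-1}(\Omega)\cap B_{2R}$. Let $v=u\circ\Phi$ on $D$, extended by zero. In Steps 1 and 2 all measures and operators are Euclidean. Let $b$ be the integral of $|\nabla v|$ over $\partial D\cap B_{2R}$. By H\"older's inequality and scaling,
\begin{equation}\label{b}
b\le C\Big(\delta^{-n}\int_{\partial\Omega}(\delta a)^{n+1}d\varsigma\Big)^{\frac1{n+1}}=C\big(\delta\Sigma(u)\big)^{\frac1{n+1}} .
\end{equation}

The point $p=(0,-1)$ stays a definite distance from $D$. The function
\[
\chi=\big(|\zeta-p|^{-2n}-(R+2)^{-2n}\big)_+^3
\]
is subharmonic on $D$ and vanishes near $\partial B_{2R}$. Both $\chi$ and $\Delta\chi$ are at least $c$ on $D\cap B_R$. Green's formula gives $\int_D(\chi\Delta v+|v|\Delta\chi)\le Cb$. Including the boundary part of the measure $\Delta v$, we conclude that
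\[
\int_{B_R}|v|+|\Delta v|(B_R)\le Cb .
\]

Let $x\in Q$. Since $v$ is psh on $Q'$, the Lelong ratio $r^{2-2n}\Delta v(B(x,r))$ is non-decreasing for $r\le\frac14$. Hence $|\Delta v|(B(x,r)\cap B_R)\le Cbr^{2n-2}$ for all $r$. The Riesz decomposition gives, on $B_{R/2}$,
\[
|\nabla v(y)|\le C\int_{B_R}|y-y'|^{1-2n}\,d|\Delta v|(y')+Cb .
\]
Splitting the integral over dyadic annuli around $x$, we get
\begin{equation}\label{morrey}
|\Delta v|(B(x,r))+r^{-1}\int_{B(x,r)}|\nabla v|\le Cbr^{2n-2}\qquad(x\in Q,\ r\le8).
\end{equation}

\step2 Level sets. Let $-t<0$ be a regular value of $v$, and put $U=\{v<-t\}$ and $\Gamma=\{v=-t\}$. For $x\in Q$, a fixed fraction $c_0$ of the ball $B(x,4)$ lies outside $D$. So for each $x\in U\cap Q$ there is $r\le4$ such that $U$ has density exactly $1-c_0$ in $B=B(x,r)$. By the relative isoperimetric inequality, $\Gamma\cap B$ has area at least $cr^{2n-1}$.

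Let $\eta$ be a cutoff equal to $1$ on $B$ and supported in $B(x,2r)$. By \eqref{morrey},
\[
\int_{\Gamma\cap B}|\nabla v|\le\int_U\operatorname{div}(\eta\nabla v)\le Cbr^{2n-2}.
\]
Cauchy--Schwarz now gives $r^{2n}\le Cb\int_{\Gamma\cap B}|\nabla v|^{-1}$. By Vitali's covering lemma,
\begin{equation}\label{iso}
|U\cap Q|\le Cb\int_{\Gamma\cap B_7}|\nabla v|^{-1}.
\end{equation}
Multiply by $h(t)$ and integrate in $t$. Sard's theorem and the coarea formula give
\[
\int_QH(|v|)\le Cb\int_{D\cap B_7}h(|v|).
\]

\step3 Summation. By \eqref{b} and bounded overlap,
\[
\int_{\{\delta\le-\rho\le2\delta\}}H(|u|)\le C\big(\delta\Sigma(u)\big)^{\frac1{n+1}}\int_\Omega h(|u|).
\]
Applying this with $2^{-j}\delta$, $j\ge1$, and summing gives the same bound over $\{-\rho\le\delta\}$.

Cover $\{-\rho\ge\delta\}$ by finitely many images of $Q$ under coordinate charts $B_{2R}\to\Omega$. In such a chart, let $v$ represent $u$ and put $b=\int_{B_{2R}}|v|\le C_\delta\|u\|_1$. Then \eqref{morrey} holds as before. For $t\ge C'b$, Chebyshev's inequality shows that $U$ has density at most $1-c_0$ in $B(x,4)$. So \eqref{iso} holds for these $t$, and
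\[
\int_QH(|v|)\le Cb\int_{B_7}h(|v|)+CH(C'b).
\]
Adding these estimates proves the lemma.
\end{proof}

\begin{proposition}\label{energy}
Let $u_k$ be as in \eqref{uk}.
\begin{enumerate}
\item If one of the conditions \textup{(a)}, \textup{(b)}, \textup{(c)} of Theorem \ref{sub} holds, then $E(u_k)$ is bounded.
\item Suppose that \textup{(S)} holds or that $F=o(tf)$. If $\|u_k\|_1\to0$ along a subsequence, then $\int F_k(z,|u_k|)\to0$ along it.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemmas \ref{GN} and \ref{level} apply to $u_k$ through its smooth approximants. In case (a), Lemmas \ref{L1} and \ref{GN} give, for each $\epsilon>0$ and large $k$,
\[
(n+1)E(u_k)=\int|u_k|f_k\le\epsilon\int|u_k|^{2n+2}+C_\epsilon\le C\epsilon E(u_k)+C_\epsilon .
\]
In case (c), $c\ge J_k(u_k)\ge\theta E(u_k)-C$. If $F=o(tf)$, then (c) holds, and $F_k\le\epsilon tf_k+C_\epsilon t$ for large $k$. This gives (2) in that case.

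Now assume (S). Let $\Sigma_k$ be the upper limit of $\Sigma$ along the smooth approximants of $u_k$. We have $X\rho\ge c$ on $\partial\Omega$ and $|X_zF_k|\le C(1+F_k)$. By Lemma \ref{poh}, \eqref{poh2} and H\"older's inequality,
\begin{equation}\label{Sig}
\Sigma_k\le C+C\int F_k(z,|u_k|)<\infty,\qquad m(u_k)\le C\Sigma_k^{\frac n{n+1}} .
\end{equation}
Fix $z_0\in\Omega$, and let $h_k(t)=f_k(z_0,t)$, with primitive $H_k$. By (S), $h_k\le C(f_k+1)$ and $F_k\le C(H_k+t)$. Lemma \ref{level} therefore gives
\begin{equation}\label{key}
\int F_k(z,|u_k|)\le\Big(C(\delta\Sigma_k)^{\frac1{n+1}}+C_\delta\|u_k\|_1\Big)\big(1+m(u_k)\big)+C_\delta H_k\big(C_\delta\|u_k\|_1\big).
\end{equation}
Combining this with \eqref{Sig}, \eqref{trunc} and Lemma \ref{L1}, we find
\[
\Sigma_k\le C\delta^{\frac1{n+1}}(1+\Sigma_k)+C_\delta(1+\Sigma_k)^{\frac n{n+1}} .
\]
Choosing $\delta$ small shows that $\Sigma_k$ is bounded. Then $m(u_k)$ and $\int F_k$ are bounded, and so is $E(u_k)\le c+\int F_k$. If $\|u_k\|_1\to0$, then \eqref{key} gives $\limsup\int F_k\le C\delta^{1/(n+1)}$ for every small $\delta$. This proves (2).
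\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}]
By \eqref{cross}, $J(su_1)<0$ for large $s$. Take $w=su_1$ in \eqref{uk}. The energies $E(u_k)$ are bounded by Proposition \ref{energy}. Since \eqref{trunc} holds with an arbitrarily small exponent, Proposition \ref{MT} bounds $f_k(z,|u_k|)$ in $L^2$. By \eqref{kol}, $\|u_k\|_\infty\le C$. So $u_k$ solves \eqref{main} for large $k$.
\end{proof}

\section{The critical case}

In this section $\sigma>0$. Proposition \ref{MT} singles out the energy level
\[
c^*=\frac1{n+1}\Big(\frac{2n}\sigma\Big)^n .
\]

\subsection{Existence}

\begin{lemma}\label{path}
If \eqref{lower} holds with $\beta>\beta^*$, there is $w\in\cC$ with $J(w)<0$ and $\max_{0\le s\le1}J(sw)<c^*$.
\end{lemma}

\begin{proof}
After shrinking the ball and decreasing $\beta$ slightly, we may identify $\BB$ with a relatively compact coordinate ball in $\Omega$. We may also assume that, near its center and for large $t$,
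\begin{equation}\label{Flow}
F(z,t)\,\omega^n\ge\frac\beta\alpha\cdot\frac{e^{\sigma t^\alpha}}{\sigma t^\alpha}\,dV .
\end{equation}

For large $L$, put $\zeta=e^Lz$ and
\[
v=\frac12\log\frac{e^{-2L}+|z|^2}{1+e^{-2L}}=-L+\frac12\log(1+|\zeta|^2)+O(e^{-2L}).
\]
Then $(\ddc v)^n=(1+|\zeta|^2)^{-n-1}dV(\zeta)$. On $\mathbb C^n$ this is a probability measure, and the mean of $\log(1+|\zeta|^2)$ is $-\int_0^1\log(1-r)\,d(r^n)=\kappa_n$. Hence the energy of $v$ on $\BB$ is given by $(n+1)E_\BB(v)=L-\kappa_n/2+o(1)$.

Let $\tilde v$ be the largest negative psh function on $\Omega$ with $\tilde v\le v$ on $\BB$. Its Monge--Amp\`ere measure is carried by $\BB\cap\{\tilde v=v\}$ and is at most $(\ddc v)^n$ there \cite{CKZ}. So $\tilde v\in\cC$ and $E(\tilde v)\le E_\BB(v)$.

Parametrize $q\ge0$ by $\sigma(qL)^\alpha=2nL+s$. Then
\[
J(q\tilde v)\le c^*\Big(1+\frac s{2nL}\Big)^n\Big(1-\frac{\kappa_n+o(1)}{2L}\Big)-\int_\BB F(z,q|v|)\,\omega^n .
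\]
For $s\le0$ and large $L$, this is less than $c^*$. For $s\ge0$, we apply \eqref{Flow} on $\{|\zeta|\le1\}$, where $\sigma(q|v|)^\alpha\ge2nL+s/2-4n$. This gives
\[
L\big(J(q\tilde v)-c^*\big)\le C(1+s)^n-c\,e^{s/2}/(1+s).
\]
The right side is negative for $s\ge s_1$, with $s_1$ independent of $L$, and tends to $-\infty$ as $s\to\infty$.

For $0\le s\le s_1$ and bounded $\zeta$,
\[
\sigma(q|v|)^\alpha=2nL+s-(n+1)\log(1+|\zeta|^2)+o(1).
\]
Since $dV(z)=e^{-2nL}dV(\zeta)$, \eqref{Flow} gives, uniformly for these $s$,
\[
2L\big(J(q\tilde v)-c^*\big)\le c^*(s-\kappa_n)-\frac{\beta e^s}{n+1}+o(1)\le c^*\log\frac{\beta^*}\beta+o(1).
\]
This is negative for large $L$. Fix such an $L$, and take $w=q\tilde v$ with $q$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Use the function $w$ of Lemma \ref{path} in \eqref{uk}, so that $c<c^*$. By Proposition \ref{energy}, $E(u_k)$ is bounded. After passing to a subsequence, $u_k$ converges in $L^1$ and almost everywhere to a psh function $u$.

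\smallskip\noindent\textbf{Case 1:} $u=0$. Proposition \ref{energy} gives $\limsup E(u_k)\le c<c^*$. So there are $s>\sigma$, $q>1$ and $\gamma<2n$ such that $qs((n+1)E(u_k))^{1/n}\le\gamma$ for large $k$. By \eqref{trunc} and Proposition \ref{MT}, $f_k(z,|u_k|)$ is bounded in $L^q$. Hence $\|u_k\|_\infty\le C$, and $u_k$ is a non-zero solution of \eqref{main} for large $k$.

\smallskip\noindent\textbf{Case 2:} $u\ne0$. We show that $u$ is a solution. Put $g_k=f_k(z,|u_k|)$ and $g=f(z,|u|)$. Since $\int|u_k|g_k$ is bounded, the $g_k$ are uniformly integrable. So $g_k\to g$ in $L^1$, and $\int|u|g<\infty$.

Let $v_N=S(\min(g,N))$. By \eqref{kol} and \eqref{stab}, $\|u-v_N\|_1\le C\|(g-N)_+\|_1^{1/n}$. Thus $v_N$ decreases to $u$. For $N'>N$, put $y=S(\min(g,N')-\min(g,N))$. The comparison principle gives $v_N+y\le v_{N'}$ and $u\le y$. Hence
\[
(n+1)E(y)\le\int|u|(g-N)_+,
\]
which tends to $0$ as $N\to\infty$.

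Given $K>0$, fix $N$ large. Proposition \ref{MT}, applied to $y$, bounds $\int e^{K|v_{N'}|^\alpha}$ independently of $N'$. So $e^{K|u|^\alpha}$ is integrable for every $K$, and $g\in L^2$. Then $v_N\to Sg$ uniformly, and $u=Sg$ solves \eqref{main}.
\end{proof}

\subsection{Non-existence}

We use \cite[Theorem 1.2]{DWWZ}; see also \cite{CM}. In our normalization it states that every psh function $v$ of finite energy on $\BB$, in particular every $v\in\cC$, satisfies
\begin{equation}\label{onofri}
\log\int_\BB e^{-v}\,dV\le\frac{E(v)}{(2n+2)^n}+\kappa_n .
\end{equation}

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix a smooth increasing function $h$ with $h(t)=t^{4n}$ for small $t\geq0$ and $h(t)=\beta t^{-1}e^{\sigma t^\alpha}$ for large $t$. Let $H$ be its primitive with $H(0)=0$. The ratio $R=2(n+1)H/h$ is bounded, and integration by parts gives
\begin{equation}\label{R}
R(t)=\frac{2n}\sigma\,t^{-1/n}\Big(1+\frac{1+o(1)}{\sigma t^\alpha}\Big)\qquad(t\to\infty).
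\end{equation}
Let $\eta_j$ be smooth and non-decreasing, equal to $1/j$ on $[0,j]$ and to $1$ on $[j+1,\infty)$. We claim that $f=\eta_jh$ has the required property for large $j$.

Suppose instead that there are non-zero solutions $u=u_j$ for a sequence $j\to\infty$. Below, $o(1)$ refers to this limit. Put $\mu=m(u)^{1/n}$, and let $\nu=\mu^{-n}(\ddc u)^n$, a probability measure.

\step1 The Pohozaev inequality. Take $\rho=\frac12(|z|^2-1)$ and let $X$ be the Euler field. Then $\varsigma$ is a probability measure, $X\rho=1$ on $\partial\BB$, and $\operatorname{div}X=2n$. Lemma \ref{poh}, \eqref{poh2} and H\"older's inequality give $\mu^{n+1}\le2(n+1)\int F(|u|)$. Since $\eta_j$ is non-decreasing, $F\le\eta_jH$, and therefore
\begin{equation}\label{P}
\mu\le\int R(|u|)\,d\nu .
\end{equation}
If $\mu$ stayed bounded below along a subsequence, then $\nu(|u|\le t)\to0$ for each fixed $t$, and the right side of \eqref{P} would tend to $0$. Hence $\mu\to0$.

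Define $\tau$, $\Lambda$ and the function $y$ by
\[
\mu=\frac{2n}\sigma\tau^{-1/n},\qquad \Lambda=\sigma\tau^\alpha=\frac{2n\tau}\mu,\qquad |u|=\tau+\mu y .
\]
Note that $\mu^n\tau=(2n/\sigma)^n$ and $\Lambda\asymp\mu^{-n-1}$.

\step2 The lower tail of $y$. For $t>0$, let $v=\max(u,-t)$. It has the same mass as $u$, and the same Monge--Amp\`ere measure on $\{u>-t\}$. So $(n+1)E(v)=\mu^n\int\min(|u|,t)\,d\nu$. Applying \eqref{onofri} to $(2n+2)v/\mu$ gives
\begin{equation}\label{O}
\log\int e^{(2n+2)\min(|u|,t)/\mu}\,dV\le\frac2\mu\int\min(|u|,t)\,d\nu+\kappa_n .
\end{equation}
In particular,
\begin{equation}\label{vol}
\operatorname{Vol}(|u|\ge t)\le Ce^{-2nt/\mu}.
\end{equation}

For $t\le\tau/2$ we have $\sigma t^\alpha\le2^{-1/n}\cdot2nt/\mu$. Also $h\le Ct^{4n}e^{\sigma t^\alpha}$ and $H\le th$. By \eqref{vol}, the integrals of $h(|u|)$ and $H(|u|)$ over $\{|u|\le\tau/2\}$ are $O(\mu^{4n})$ and $O(\mu^{4n+1})$. Hence
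\begin{equation}\label{tail1}
\Lambda\int_{\{|u|\le\tau/2\}}\Big(1+\frac{R(|u|)}\mu\Big)d\nu\le C\mu^{2n-1}\longrightarrow0 .
\end{equation}
For $t=\tau-\ell\mu\in[\tau/2,\tau]$, concavity of $t^{1/n}$ gives
\[
\sigma t^\alpha-2nt/\mu=-\sigma t(\tau^{1/n}-t^{1/n})\le-\ell .
\]
Using \eqref{vol} again,
\begin{equation}\label{tail2}
\nu\big(|u|\ge\tau/2,\ -\ell-1\le y\le-\ell\big)\le Ce^{-\ell}\qquad(\ell\ge0).
\end{equation}
Since $y\ge-\Lambda$, \eqref{tail1} and \eqref{tail2} imply that $\int\max(-y,0)\,d\nu\le C$.

\step3 The mean of $y$. Let $P=\Lambda(R(|u|)/\mu-1)$, so that $\int P\,d\nu\ge0$ by \eqref{P}. Put $q=|u|/\tau=1+2ny/\Lambda$. Where $q\ge\frac12$, \eqref{R} gives
\[
P=\Lambda(q^{-1/n}-1)+(1+o(1))\,q^{-\alpha-1/n}.
\]
For fixed $K,K'>0$, it follows that $P\le1-2\min(y,K)+o(1)$ on $\{y\ge-K'\}$. Also $P\le C(1+|y|)$ on $\{\frac12\le q\le1\}$. By \eqref{tail1} and \eqref{tail2}, the set $\{y<-K'\}$ contributes at most $C(1+K')e^{-K'}+o(1)$ to $\int P\,d\nu$. Letting $j\to\infty$ and then $K'\to\infty$, we get
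\begin{equation}\label{mean}
\limsup_j\int\min(y,K)\,d\nu\le\frac12 .
\end{equation}
Together with Step 2, this gives $\liminf_j\nu(|y|\le K)\ge1-C/K$.

\step4 Conclusion. Take $t=\tau+K\mu$ in \eqref{O}. By \eqref{mean}, its right side is at most $\Lambda/n+1+\kappa_n+o(1)$. On $\{|y|\le K\}$ we have $\sigma|u|^\alpha=\Lambda+(2n+2)y+o(1)$, whereas $(2n+2)|u|/\mu=\Lambda+\Lambda/n+(2n+2)y$. So on this set
\[
\frac{d\nu}{dV}\le\frac{h(|u|)}{\mu^n}=(1+o(1))\,\beta\Big(\frac\sigma{2n}\Big)^ne^{-\Lambda/n}\,e^{(2n+2)|u|/\mu}.
\]
Integrating and using \eqref{O}, we obtain
\[
1-\frac CK\le\beta\Big(\frac\sigma{2n}\Big)^ne^{1+\kappa_n}=\frac\beta{\beta^*}.
\]
For large $K$ this contradicts $\beta<\beta^*$.
\end{proof}

\appendix
\section{Regularity of weak solutions}

Regularity of weak solutions has been obtained by parabolic smoothing in \cite{ST} on closed manifolds, and in \cite{DWWZ} for the mean field equation on the ball. Our equation degenerates at the boundary, and we argue differently.

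We use the following a priori estimates; see \cite[Theorem 2.7]{CLMZ} and \cite[Section 3]{CLM}. Let $\Theta(z,x)>0$ be of class $C^{1,1}$, and let $w\in\cC$ be a classical solution of $(\ddc w)^n=\Theta^n(z,w)\omega^n$. Then $\|w\|_{C^2(\bar\Omega)}$ is bounded in terms of $\|w\|_\infty$, the $C^{1,1}$ norm of $\Theta$ on the range of $w$, and a positive lower bound for $\|w\|_1$. A $C^{2,\gamma}(\bar\Omega)$ bound holds if the last quantity is replaced by a positive lower bound for $\Theta$.

\begin{proposition}\label{reg}
Let $\psi$ be locally $C^{1,1}$ on $\bar\Omega\times(-\infty,0]$ and positive for $x<0$. Then every non-zero solution $u\in\cC$ of \eqref{main} lies in $C^{1,1}(\bar\Omega)\cap C^2(\Omega)$. If $\psi$ is smooth, then $u\in C^\infty(\Omega)$.
\end{proposition}

\begin{proof}
\step1 An auxiliary problem. After changing $\psi$ below $\inf u$, we may assume that it is independent of $x$ for large $|x|$. Let $L$ be its Lipschitz constant in $x$. Take a cutoff $\chi_0\in C_c^\infty(\Omega)$ and a compact neighborhood $K\subset\Omega$ of its support. Let $\Pi\varphi$ be the mollification of $\chi_0\varphi$ at a small scale $r$, performed in finitely many charts and supported in the interior of $K$. Interpolating between $L^1$ and $L^\infty$ gives
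\begin{equation}\label{Pi}
\|\varphi-\Pi\varphi\|_{2n}\le\|1-\chi_0\|_{2n}\|\varphi\|_\infty+C_Kr^{\frac1{2n}}\big(\|\varphi\|_\infty+\|\nabla\varphi\|_{L^1(K)}\big).
\end{equation}

Choose a cutoff $\chi_1\in C_c^\infty(\Omega)$ equal to $1$ on $K$. Choose a smooth $\vartheta$ with $0\le\vartheta'\le1$, $\sup\vartheta<0$, and $\vartheta(x)=x$ for $x\le\max_{\operatorname{supp}\chi_1}u$. Put
\[
\tilde\psi(z,x)=\psi\big(z,(1-\chi_1(z))x+\chi_1(z)\vartheta(x)\big).
\]
This function is bounded, $L$-Lipschitz in $x$, and equal to $\psi$ on the graph of $u$. It is defined for $x\le0$, and also on $K\times\mathbb R$, where it has a positive lower bound.

For $0<\epsilon<1$, consider the equation
\begin{equation}\label{aux}
(\ddc w)^n=\big(\tilde\psi(z,w+\Pi(u-w))+\epsilon\big)^n\omega^n,\qquad w\in\cC .
\end{equation}
Write it as $w=\mathcal Tw$. By the a priori estimates, $\mathcal T$ is a compact map of the cone of non-positive $C^2(\bar\Omega)$ functions. If $w=s\mathcal Tw$ with $0<s\le1$, then $\|w/s\|_\infty\le C$, so $\Pi(u-w)$ is bounded in $C^3$. The a priori estimates, applied with
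\[
\Theta(z,x)=\tilde\psi\big(z,sx+\Pi(u-w)(z)\big)+\epsilon,
\]
bound $w/s$ in $C^2(\bar\Omega)$. The Leray--Schauder theorem gives a classical solution $w=w_\epsilon$ of \eqref{aux}.

\step2 Convergence. Put $\varphi=u-w$. Let $\mathrm d$ be the difference of the $n$-th roots of the Monge--Amp\`ere densities of $u$ and $w$. Then $|\mathrm d|\le L|\varphi-\Pi\varphi|+\epsilon$. By \eqref{kol} and \eqref{stab}, $\|\varphi\|_\infty\le C_0\|\mathrm d\|_{2n}$, with $C_0$ depending only on $(\Omega,\omega)$. Consequently $I(u,w)\le C\|\mathrm d\|_{2n}^2$.

On $K$ the density of $w$ is bounded below, so
\[
|\nabla\varphi|^2\omega^n\le C_K(\Delta_\omega w)\,d\varphi\wedge d^c\varphi\wedge(\ddc w)^{n-1}.
\]
Also $\int_K\Delta_\omega w\le C_K$. By Cauchy--Schwarz,
\[
\|\nabla\varphi\|_{L^1(K)}\le C_KI(u,w)^{1/2}\le C_K\|\mathrm d\|_{2n},
\]
with constants independent of $r$ and $\epsilon$.

Now choose $\chi_0$ with $LC_0\|1-\chi_0\|_{2n}\le\frac14$, and then choose $r$ small. By \eqref{Pi}, $\|\mathrm d\|_{2n}\le\frac12\|\mathrm d\|_{2n}+C\epsilon$. Thus $w_\epsilon\to u$ uniformly as $\epsilon\to0$.

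Since $u\ne0$, the a priori estimates bound $w_\epsilon$ in $C^2(\bar\Omega)$ independently of $\epsilon$. So $u\in C^{1,1}(\bar\Omega)$. The equations are uniformly non-degenerate on compact subsets of $\Omega$, and the interior statements follow from the Evans--Krylov and Schauder estimates.
\end{proof}

\end{document}
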